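# Dirichlet $J$-spectra and exact denominators of $L$-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang attached a $KU$-local spectrum to each Dirichlet character. For prime power conductors, he matched its homotopy groups with denominators of $L$-values up to certain primes. We compute these groups for all conductors with no prime inverted, and find that the expected formula holds up to an explicit elementary abelian $2$-group. A refinement of the construction removes this error term. The refined spectra bound the denominators of all Artin $L$-functions, with equality for irreducible representations. We also show that an exception in weight one and the irreducibility hypothesis cannot be avoided.

**Keywords.** Dirichlet $L$-functions, Artin $L$-functions, chromatic homotopy theory, $J$-spectra.

---

For an even integer $k\ge 2$, the denominator of $\frac12\zeta(1-k)=-B_k/2k$ is the order of $\pi_{2k-1}(J)$, where $J=S^0_{KU}$ is the $KU$-local sphere [Ada, Bou]. It is natural to ask for the same statement with $\zeta$ replaced by other $L$-functions.

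Let $\chi$ be a primitive Dirichlet character of conductor $N$, and let $\mathcal D_{k,\chi}\subseteq\mathbb Z[\chi]$ be the denominator ideal of $\frac12L(1-k,\chi)=-B_{k,\chi}/2k$. In [Zh1], Zhang defined the **Dirichlet $J$-spectrum**
$$J(N)^{h\chi}=\operatorname{Map}(M(\mathbb Z[\chi]),J(N))^{h(\mathbb Z/N)^\times}.$$
The formula one hopes for is
$$\pi_{2k-1}\big(J(N)^{h\chi}\big)\cong\mathbb Z[\chi]/\mathcal D_{|k|,\chi^{-1}}\qquad\text{whenever }\chi(-1)=(-1)^k.\tag{$\star$}$$
The main theorem of [Zh1, §4.4] approximates $(\star)$ in three ways. The conductor must be a prime power $p^v$. A prime $\ell\ne p$ is inverted when $\chi$ has $\ell$-power order. For $p^v>2p$, the ideal is identified only up to a divisor of $2$. Our first result removes all three restrictions and finds the exact error in $(\star)$.

**Theorem (3.5).** *Let $\chi$ be any primitive character, and let $t$ be the number of odd primes dividing $N$. For $|k|\ge2$ with $\chi(-1)=(-1)^k$,*
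$$\pi_{2k-1}\big(J(N)^{h\chi}\big)\cong\mathbb Z[\chi]/\mathcal D_{|k|,\chi^{-1}}\oplus(\mathbb Z/2)^{e}.$$
*Here $e=2^{t-1}$ if the following three conditions hold, and $e=0$ otherwise:*

- *$t\ge1$;*
- *the order of $\chi$ is a power of $2$;*
- *$k\equiv1,2\pmod 4$, or the component of $\chi$ at every odd prime is even.*

So $(\star)$ is false in general. For the quadratic character of conductor $5$, we have $\pi_3\cong\mathbb Z/10$ while $\frac12L(-1,\chi)=-\frac15$.

The error comes from taking homotopy fixed points of trivial actions. In Construction 2.1 we use the $J$-spectra of the fixed fields in place of homotopy fixed points, and obtain a $KU$-local spectrum $J(\chi)$. Call $\chi$ **exceptional** if it is odd, its order is a power of $2$, and its conductor is an odd prime.

**Theorem (3.6).** *For every primitive $\chi$ and every $k\ge1$ with $\chi(-1)=(-1)^k$, there are isomorphisms of $\mathbb Z[\chi]$-modules*
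$$\pi_{2k-1}J(\chi)\cong\mathbb Z[\chi]/\mathcal D_{k,\chi^{-1}},\qquad \pi_{-2k-1}J(\chi)\cong\mathbb Z[\chi]/\mathcal D_{k,\chi},$$
*unless $k=1$ and $\chi$ is exceptional. In that case each right-hand side has one additional summand $\mathbb Z/2$.*

These spectra also control the denominators of non-abelian $L$-functions.

**Theorem (4.3).** *Let $k\ge2$, and let $\rho$ be an Artin representation of $\mathbb Q$ of dimension $d$ on which complex conjugation acts by $(-1)^k$. Let $m_\chi$ be the multiplicity of $\chi$ in $\rho$. Then the denominator ideal of $2^{-d}L(1-k,\rho)$ divides*
$$\prod_\chi\operatorname{Ann}\big(\pi_{2k-1}J(\chi^{-1})\big)^{m_\chi},$$
*with equality if $\rho$ is irreducible. In particular, $2^{-d}L(1-k,\rho)$ is an algebraic integer if $\rho$ is irreducible and $d>1$.*

By induction of representations, the divisibility applies to Artin $L$-functions over any totally real field. The two remaining restrictions cannot be removed by another choice of spectrum.

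**Proposition (4.5).** *No $KU$-local spectrum with finite homotopy groups in positive degrees realizes the denominators of an exceptional character in all weights $k\ge1$. No such spectrum realizes the denominators of the Dedekind $\zeta$-function of $\mathbb Q(\zeta_{37})^+$.*

We now describe the relation to earlier work.

- The spectra $J(N)$ and $J(K)$, and the computation at $p$ for $p$-power conductor, are from [Zh1]. The Moore spectra used there are due to Rezk. The link with Eisenstein congruences is developed in [Zh2].
- Pairing these Moore spectra with genuine fixed points is an idea of Elmanto and Zhang [EZ], who used it for algebraic $K$-theory and norms of $L$-values.
- Salch [Sa1, Sa2] relates $KU$-local homotopy groups of finite complexes to denominators of $L$-values away from $2$, and points out the role of irregular primes.
- The arithmetic in Section 1 is classical in substance [Car, Was].
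- At odd primes, the integrality in Theorem 4.3 follows from work of Wiles and Greenberg [Wil, Gre]. The factor $2^{-d}$ for abelian characters of totally real fields goes back to Deligne and Ribet [DR]. Our argument follows Greenberg and de Jeu–Navilarekallu [dJN], whose result at $2$ was conditional on a main conjecture. We supply that input from a recent preprint of Chen [Che]. Only §4.1 depends on it.

| Chromatic homotopy theory | $L$-functions |
|---|---|
| $J(\chi^{-1})$ | $\frac12L(s,\chi)$ |
| Annihilator of $\pi_{2k-1}$ | Denominator ideal at $s=1-k$ |
| Contractibility when $N$ has two prime factors | Integrality of $B_{k,\chi}/2k$ |
| $v_1$-periodicity | Constraints on realizable denominators |

*Table 1. The dictionary, with no primes inverted.*

### Notations and conventions

- $\chi$ is primitive, of conductor $N$ and order $n$. Its image is $C$, and $R_p=\mathbb Z[\chi]\otimes\mathbb Z_p$. The ring $R_p$ is a product of discrete valuation rings.
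- An integer $k$ *has the parity of $\chi$* if $\chi(-1)=(-1)^k$. We count $1$ as a power of every prime.
- The denominator ideal of an element $x$ of a number field $E$ is $\{a\in\mathcal O_E: ax\in\mathcal O_E\}$.
- For a prime $p$, we write $U=\mathbb Z_p^\times$, with torsion subgroup $\Delta$ and Teichmüller character $\omega$. We put $u=1+p$ for $p$ odd and $u=5$ for $p=2$. Thus $u$ topologically generates $U/\Delta$.
- $KU_p$ is $p$-complete $K$-theory. The Adams operation $\psi^a$ acts on $\pi_{2j}KU_p$ by $a^j$.
- Characters of $(\mathbb Z/N)^\times$ are viewed as Galois characters through the action on roots of unity. Frobenius elements are arithmetic.

## 1. Dirichlet characters and denominators

### 1.1. $p$-adic $L$-functions

Fix an embedding of $\mathbb Z[\chi]$ in $\overline{\mathbb Q}_p$. If $k\ge1$ has the parity of $\chi$, the Kubota–Leopoldt function satisfies
$$L_p(1-k,\chi\omega^k)=(1-\chi(p)p^{k-1})L(1-k,\chi).\tag{1.1}$$

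**Theorem 1.1** (Iwasawa; see [Was, §7.2], in particular Theorem 7.10 and Lemma 7.12). *Let $\varphi$ be an even primitive character and let $1\neq s\in\mathbb Z_p$. If $\varphi$ is a character of $U/\Delta$, then $(1-\varphi(u)u^{1-s})\cdot\frac12L_p(s,\varphi)$ is a unit. Otherwise $\frac12L_p(s,\varphi)$ is integral.*

### 1.2. Denominator ideals

**Definition 1.2.** Let $k\ne0$. If $N$ is a power of $p$, regard $\chi$ as a character of $U$ and set
$$\mathfrak a_p(k,\chi)=\big(\chi(a)a^k-1: a\in U\big)\subseteq R_p .$$
Otherwise set $\mathfrak a_p(k,\chi)=R_p$. Note that $\mathfrak a_p(-k,\chi)=\mathfrak a_p(k,\chi^{-1})$.

**Proposition 1.3.** *Let $k\ge1$ have the parity of $\chi$. Then $\mathcal D_{k,\chi}R_p=\mathfrak a_p(k,\chi)$, unless $k=1$, $p=2$ and $\chi$ is exceptional. In that case $\mathcal D_{1,\chi}R_2=(1-\zeta_n)$ and $\mathfrak a_2(1,\chi)=R_2$.*

*Proof.* We work under each embedding $\mathbb Z[\chi]\to\overline{\mathbb Q}_p$. Suppose first that $k\ge2$ or $p\mid N$, so that the Euler factor in (1.1) is a unit.

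The character $\chi\omega^k$ is a character of $U/\Delta$ exactly when $N$ is a power of $p$ and $\chi(a)a^k=1$ for all $a\in\Delta$. In this case $\mathfrak a_p(k,\chi)$ is generated by $\chi(u)u^k-1$. By Theorem 1.1, so is the denominator ideal.

In the other case, $\frac12L(1-k,\chi)$ is integral by Theorem 1.1, and we must check that $\mathfrak a_p(k,\chi)$ is the unit ideal. This holds by definition unless $N$ is a power of $p$ and $\chi(a)a^k\ne1$ for some $a\in\Delta$. The parity condition then forces $p$ to be odd. So $\chi(a)a^k$ is a nontrivial $(p-1)$-st root of unity, and $\chi(a)a^k-1$ is a unit.

Now let $k=1$ and $p\nmid N$. Then $\chi$ is odd and $\mathfrak a_p(1,\chi)=R_p$. We have
$$B_{1,\chi}=\frac1N\sum_{0<a<N}a\chi(a)=\frac1N\sum_{0<a<N/2}(2a-N)\chi(a),$$
which settles the case of odd $p$.

For $p=2$, put $m=|\ker\chi|$. As $a$ runs over the integers in $(0,N/2)$ prime to $N$, the value $\chi(a)$ lies in each coset of $\{\pm1\}\subseteq C$ exactly $m$ times. Hence
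$$B_{1,\chi}\equiv m\sum_{j=0}^{n/2-1}\zeta_n^{\,j}=\frac{2m}{1-\zeta_n}\pmod{2R_2}.$$
Since $n$ is even, $1-\zeta_n$ is a unit unless $n$ is a power of $2$, and then it divides $2$. So $B_{1,\chi}/2$ fails to be $2$-integral exactly when $n$ is a power of $2$ and $m$ is odd. Its denominator is then $1-\zeta_n$.

These conditions force the Sylow $2$-subgroup of $(\mathbb Z/N)^\times$ to be cyclic, so the odd number $N$ is a prime power. A primitive character of $2$-power order with such a conductor has prime conductor. Conversely, if $\chi$ is exceptional, then $\ker\chi$ omits the only element of order $2$, so $m$ is odd. ∎

## 2. Constructions of the Dirichlet $J$-spectra

In this section we recall Zhang's spectra, define their refinement, and split both into $p$-adic pieces.

### 2.1. $J$-spectra of abelian fields

The continuous homotopy fixed points [DH] of $KU_p$ under an open subgroup of $U$ agree with the ordinary homotopy fixed points under its intersection with the discrete group $\Delta\times u^{\mathbb Z}$. For the spectra $X$ below, we can therefore define $X^{hU}$ by the fiber sequence
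$$X^{hU}\longrightarrow X^{h\Delta}\xrightarrow{\ \psi^u-1\ }X^{h\Delta}.\tag{2.1}$$

For an abelian number field $K$, let $\Gamma_p(K)=\operatorname{Gal}(K\cap\mathbb Q(\mu_{p^\infty})/\mathbb Q)$, a finite quotient of $U$. Put $J(K)_p=\operatorname{Map}(\Gamma_p(K),KU_p)^{hU}$. Following [Zh1, §5.1], define $J(K)$ as the pullback of $E_\infty$-rings
$$J(K)=S^0_{\mathbb Q}\times_{(\prod_pJ(K)_p)_{\mathbb Q}}\prod_pJ(K)_p.\tag{2.2}$$
This is $KU$-local. It is functorial in $K$, because $S^0_{\mathbb Q}$ is the initial rational $E_\infty$-ring. We have $J(\mathbb Q)=J$ and $J(\mathbb Q(\zeta_N))=J(N)$.

The group $\prod_p\pi_jJ(K)_p$ is finite for $j\ne0,-1$. So the two rational corners of (2.2) have homotopy only in degrees $0$ and $-1$. The Galois group acts trivially on these homotopy groups, since $U$ is abelian and acts trivially on $\pi_0KU_p$.

### 2.2. Moore spectra and the refined construction

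For a set $I$ of prime divisors of $n$, let $C_I\subseteq C$ be the subgroup of order $\prod_{\ell\in I}\ell$. We write $C_\ell$ for $C_{\{\ell\}}$. Rezk's Moore spectrum $M=M(\mathbb Z[\chi])$ [Zh1, §3.3] is the total fiber of the cube $I\mapsto\Sigma^\infty(C/C_I)_+$. Its underlying spectrum is a wedge of $0$-spheres, and $H_0(M)\cong\mathbb Z[\chi]$ as a $C$-module.

For any $X$, the spectrum $\operatorname{Map}(M,X)$ is the total cofiber of the cube $I\mapsto\operatorname{Map}(C/C_I,X)$. In particular,
$$J(N)^{h\chi}\simeq\operatorname*{tcof}_I\ J(N)^{h\chi^{-1}(C_I)}.$$

**Construction 2.1.** Let $L\subseteq\mathbb Q(\zeta_N)$ be the fixed field of $\ker\chi$, so that $\chi$ identifies $\operatorname{Gal}(L/\mathbb Q)$ with $C$. The **refined Dirichlet $J$-spectrum** is
$$J(\chi)=\operatorname*{tcof}_I\ J(L^{C_I}).$$

This is a $KU$-local spectrum with a $C$-action, and it equals $J$ when $\chi$ is trivial. It is the Bredon cohomology of $M$ with coefficients in the system $C/H\mapsto J(L^H)$, whereas $J(N)^{h\chi}$ is a Borel cohomology.

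### 2.3. Local structures

Given $p$, write $N=p^vN'$ with $p\nmid N'$, and put $G'=(\mathbb Z/N')^\times$. Set
$$X_p(\chi)=\operatorname{Map}(M,KU_p)^{h(U\times G')}.$$
Here $U\times G'$ acts on $M$ through $(\mathbb Z/N)^\times$ and on $KU_p$ through $U$. For trivial $\chi$ and $k\ne0$, (2.2) gives $\pi_{2k-1}J=\prod_p\pi_{2k-1}X_p(\chi)$.

**Proposition 2.2.** *Let $\chi$ be nontrivial.*

1. *$J(N)^{h\chi}\simeq\prod_pX_p(\chi)$.*
2. *If $N$ is a power of $p$, then $J(\chi)\simeq X_p(\chi)$, compatibly with the $C$-actions. If $N$ is not a prime power, then $J(\chi)$ is contractible.*

*Proof.* (1) Apply $(-)^{h\chi}$ to (2.2). The rational corners become contractible, because their homotopy groups have no $\chi$-eigenvectors. The factor $J(N)_p$ becomes $X_p(\chi)$, by taking homotopy fixed points in stages.

(2) Take total cofibers in (2.2). The corner $S^0_{\mathbb Q}$ gives a constant cube of positive dimension, so it contributes nothing.

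Suppose $N$ is not a power of $p$. Then $L\cap\mathbb Q(\mu_{p^\infty})=L^D$ for a nontrivial subgroup $D\subseteq C$, and $\Gamma_p(L^{C_I})=C/C_ID$. Choose a prime $\ell$ with $C_\ell\subseteq D$. All edges of the cube $I\mapsto J(L^{C_I})_p$ in the direction $\ell$ are equivalences, so its total cofiber vanishes.

If $N$ is a power of $p$, then $\Gamma_p(L^{C_I})=C/C_I$, and the total cofiber is $X_p(\chi)$.

Thus $J(\chi)$ is contractible when $N$ is not a prime power. When $N=p^v$, it is the fiber of $X_p(\chi)\to X_p(\chi)_{\mathbb Q}$. The target vanishes by Proposition 3.1 below, whose proof is independent of this one. ∎

## 3. Computations of the Dirichlet $J$-spectra

We compute $\pi_{2k-1}X_p(\chi)$ in two cases, according to whether $N$ is a power of $p$, and then assemble the results.

### 3.1. The $N=p^v$ case

**Proposition 3.1.** *Let $N$ be a power of $p$, and let $k\ne0$ have the parity of $\chi$. Then, as $C$-modules,*
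$$\pi_{2k-1}X_p(\chi)\cong R_p/\mathfrak a_p(k,\chi^{-1}).$$
*If $\chi$ is nontrivial, all homotopy groups of $X_p(\chi)$ are finite.*

*Proof.* The spectrum $\operatorname{Map}(M,KU_p)$ has homotopy in even degrees. The group $\pi_{2j}\cong\operatorname{Hom}(\mathbb Z[\chi],\mathbb Z_p)$ is free of rank one over $R_p$, and $a\in U$ acts on it by $\chi(a)^{-1}a^j$. Put $Y=\operatorname{Map}(M,KU_p)^{h\Delta}$.

If $p$ is odd, then $|\Delta|$ is invertible. So $Y$ has even homotopy, and $\pi_{2k}Y$ is the module of $\Delta$-coinvariants. By (2.1), $\pi_{2k-1}X_p(\chi)$ is the module of $U$-coinvariants, as claimed.

Let $p=2$, so that $n$ is a power of $2$.

- If $\chi$ is even, then $\Delta$ acts trivially on $M$, and $Y$ is a wedge of copies of $KO_2$.
- If $\chi$ is odd, then $\Delta$ acts freely on $C$ and trivially on $C/C_2$. So $Y$ is a wedge of copies of the cofiber of complexification $KO_2\to KU_2$, which is $\Sigma^2KO_2$.

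In both cases, the parity of $k$ implies that $\pi_{2k-1}Y=0$ and that $\pi_{2k}Y$ is torsion-free. Rationally, $\pi_{2k}Y$ agrees with $\pi_{2k}\operatorname{Map}(M,KU_2)$. It is therefore free of rank one over $R_2$, with $\psi^u$ acting by $\chi(u)^{-1}u^k$. Now (2.1) gives the formula.

For every $p$, each $\pi_iY$ is finitely generated over $\mathbb Z_p$. If $\chi$ is nontrivial, then so is $a\mapsto\chi(a)^{-1}a^j$, for every $j$ and every embedding of $\mathbb Z[\chi]$. Hence $\psi^u-1$ is invertible on $\pi_*Y\otimes\mathbb Q$. This proves finiteness. ∎

### 3.2. The case where $N$ is not a power of $p$

Now $N'>1$. Let $\chi'$ be the restriction of $\chi$ to $G'$, and let $C'=\chi'(G')$. The group $C'$ is nontrivial because $\chi$ is primitive.

**Lemma 3.2.** *If $C'$ is not a $p$-group, then $X_p(\chi)$ is contractible. Otherwise*
$$\operatorname{Map}(M,KU_p)^{hG'}\simeq\Sigma W,$$
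*where $W$ is a $KU_p$-module with even homotopy, $\pi_0W$ is finite free over $\mathbb Z_p$, and $U$ acts on $\pi_0W$ through a finite quotient.*

*Proof.* In the first case, choose $g\in G'$ of order prime to $p$ with $\chi(g)\ne1$. Then $\chi(g)-1$ is a unit in $R_p$, so the homotopy fixed points of $\operatorname{Map}(M,KU_p)$ under $\langle g\rangle$ already vanish.

In the second case, $C_p\subseteq C'$. Put $H=\ker\chi'$ and $H'=\chi'^{-1}(C_p)$. For $p\notin I$, the map $C/C_I\to C/C_{I\cup\{p\}}$ is a bijection on $G'$-orbits. The stabilizers are $H$ in the source and $H'$ in the target.

By the Atiyah–Segal theorem [AS], $\operatorname{Map}(BH_+,KU_p)$ has even homotopy, with $\pi_0=\mathbb Z_p[\widehat H]$. Here $\widehat H$ is the group of characters of $p$-power order, and $\psi^a\lambda=\lambda^a$. So the map
$$\operatorname{Map}(C/C_{I\cup\{p\}},KU_p)^{hG'}\longrightarrow\operatorname{Map}(C/C_I,KU_p)^{hG'}$$
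induces on $\pi_0$ a sum of copies of the surjection $\mathbb Z_p[\widehat{H'}]\to\mathbb Z_p[\widehat H]$. Its cofiber is $\Sigma W_I$, where the fiber $W_I$ has the properties claimed for $W$.

The groups $C_I$ with $p\notin I$ have order prime to $p$, so $\pi_*W_I=(\pi_*W_\emptyset)^{C_I}$. The total cofiber $W$ of $I\mapsto W_I$ therefore has as homotopy the summand of $\pi_*W_\emptyset$ cut out by $\prod_{\ell\ne p}(1-e_\ell)$. Here $e_\ell$ is the averaging idempotent of $C_\ell$. ∎

The eigenvalues of $\psi^u$ on $\pi_{2k-2}W$ are $u^{k-1}$ times roots of unity. Hence
$$\psi^u-1\text{ is injective on }\pi_{2k-2}W\text{ for }k\ne1.\tag{3.1}$$

**Corollary 3.3.** *If $p$ is odd, $N'>1$ and $k\ne1$, then $\pi_{2k-1}X_p(\chi)=0$.*

*Proof.* We may assume that $C'$ is a $p$-group. The group in question is $\pi_{2k-2}W^{hU}$. As $W^{h\Delta}$ has even homotopy, this is the kernel of $\psi^u-1$ on $(\pi_{2k-2}W)^\Delta$. It vanishes by (3.1). ∎

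For $p=2$, the group $C'$ is a $2$-group exactly when $n$ is a power of $2$. Write $\chi=\prod_\ell\chi_\ell$ for the factorization of $\chi$ into local components, and consider the condition
$$\chi_\ell(-1)=1\quad\text{for every odd prime }\ell.\tag{E}$$

**Proposition 3.4.** *Let $n$ be a power of $2$, and let $N$ have $t\ge1$ odd prime factors. Let $k\ne1$ have the parity of $\chi$. Then*
$$\pi_{2k-1}X_2(\chi)\cong\begin{cases}(\mathbb Z/2)^{2^{t-1}},&k\equiv1,2\pmod4\text{ or (E) holds};\\0,&\text{otherwise.}\end{cases}$$

*Proof.* All spectra in this proof are $2$-complete. The odd part of $G'$ acts trivially, so we replace $G'$ by its Sylow $2$-subgroup. Keep the notation $H\subset H'$, and let $\varepsilon$ be the restriction of $\chi'$ to $H'$. It has order $2$ and kernel $H$.

Put $Y=W^{h\Delta}$. By (2.1) there is an exact sequence
$$0\to\operatorname{coker}(\psi^u-1\mid\pi_{2k-1}Y)\to\pi_{2k-1}X_2(\chi)\to\ker(\psi^u-1\mid\pi_{2k-2}Y)\to0.\tag{3.2}$$

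*Step 1: the spectrum $Y$.* By definition, $Y$ is the fiber of
$$\operatorname{Map}(C/C_2,KU)^{h(\Delta\times G')}\longrightarrow\operatorname{Map}(C,KU)^{h(\Delta\times G')}.$$
By the Real form of the completion theorem [AS], this is the $2$-completion of the pullback map $KR_{G'}(C/C_2)\to KR_{G'}(C)$. The involution on both sets is translation by $\chi_2(-1)$, which is trivial on $C/C_2$.

The category of Real equivariant bundles on a finite set is semisimple. Each simple object contributes a summand $KO$, $KU$ or $KSp$, according to whether its endomorphism algebra is $\mathbb R$, $\mathbb C$ or $\mathbb H$.

The $G'$-orbits in both sets are indexed by $x\in C/C'$, and each orbit is stable under the involution. The pullback map splits into blocks, indexed by an orbit $x$ and a pair $\{\nu,\nu^{-1}\}$ of characters of $H$. Let $\lambda$ and $\lambda\varepsilon$ be the two extensions of $\nu$ to $H'$. There are three types of block.

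- **(a)** $\nu^2\ne1$. The block is $KU\vee KU\to KU$, an equivalence on each summand. Its fiber is $KU$.
- **(b)** $\lambda^2=1$. The block is $KO\vee KO\to KO$, an equivalence on each summand. Its fiber is $KO$.
- **(c)** $\lambda^2=\varepsilon$. Now $\lambda$ and $\lambda\varepsilon$ are complex conjugate. If $\chi_2(-1)=1$, the block is realification $KU\to KO$, with fiber $\Sigma^{-2}KO$. If $\chi_2(-1)=-1$, the block is quaternionification $KU\to KSp$, with fiber $\Sigma^2KO$.

To check the targets in (b) and (c) when $\chi_2(-1)=-1$, note that the stabilizer of a point of $C$ is generated by $H$ and an element $(-1,g)$ with $g\in H'\setminus H$. This element acts antilinearly. Its square acts by $\nu(g^2)=\lambda(g)^2$, which is $1$ in (b) and $-1$ in (c).

We have $H'[2]=G'[2]\cong(\mathbb Z/2)^t$. So each $x$ carries $2^{t-1}$ blocks of type (b). Type (c) occurs exactly when $\varepsilon$ is a square in $\widehat{H'}$. This means that $\varepsilon$ is trivial on $G'[2]$, which is condition (E). In that case each $x$ carries $2^{t-1}$ blocks of type (c), and $\chi_2(-1)=\chi(-1)=(-1)^k$.

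*Step 2: the torsion.* The group $\pi_{2k-1}Y$ is finite. By (3.1), the kernel in (3.2) lies in the torsion of $\pi_{2k-2}Y$.

Blocks of type (b) have torsion in degrees $1,2\bmod8$. Blocks of type (c) have torsion in degrees $7,0\bmod 8$ if $k$ is even, and in degrees $3,4\bmod8$ if $k$ is odd. The blocks contributing torsion are therefore as follows.

| $k\bmod4$ | $1$ | $2$ | $3$ | $0$ |
|---|---|---|---|---|
| $\pi_{2k-1}Y$ | (b) | none | none | (c) |
| $\pi_{2k-2}Y$ | none | (b) | (c) | none |

So at most one of the two torsion groups is nonzero. Call it $Q$. It is an $\mathbb F_2$-vector space with one basis element for each block $(x,\nu)$ of a single type.

*Step 3: the Adams operation.* The spectral sequence $H^s(\Delta;\pi_*W)\Rightarrow\pi_*Y$ is $\psi^u$-equivariant and splits into the same blocks. In $KO$, the classes $\eta$ and $\eta^2$ are detected by generators of the $1$-line and the $2$-line. Consequently, if $Q$ lies in degree $j$, it maps isomorphically and equivariantly onto $H^s(\Delta;\pi_{j+s}W)$ for $s=1$ or $2$.

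The module $\pi_0W$ has a basis consisting of the classes $[x]\otimes(\lambda-\lambda\varepsilon)$. The operation $\psi^u$ translates $x$ by $\chi_2(u)$ and replaces $\lambda$ by $\lambda^5$. In types (b) and (c) we have $\lambda^5=\lambda$. So $\psi^u$ acts on the basis of $Q$ by translating $x$ and fixing $\nu$.

This translation is transitive on $C/C'$. Indeed, $C$ is generated by $C'$, $\chi_2(u)$ and $\chi_2(-1)$, and $\chi_2(-1)\in C_2\subseteq C'$. Hence the kernel and cokernel of $\psi^u-1$ on $Q$ both have dimension $2^{t-1}$. The result follows from (3.2) and the table. ∎

### 3.3. Homotopy groups of Dirichlet $J$-spectra

**Theorem 3.5.** *Let $|k|\ge2$ have the parity of $\chi$. Then, as abelian groups,*
$$\pi_{2k-1}\big(J(N)^{h\chi}\big)\cong\mathbb Z[\chi]/\mathcal D_{|k|,\chi^{-1}}\oplus(\mathbb Z/2)^e.$$
*Here $e=2^{t-1}$ if $n$ is a power of $2$, $N$ has $t\geq1$ odd prime factors, and either $k\equiv1,2\pmod4$ or (E) holds. Otherwise $e=0$.*

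*Proof.* By §2.3, the group is $\prod_p\pi_{2k-1}X_p(\chi)$. The primes $p$ of which $N$ is a power contribute the first summand, by Propositions 3.1 and 1.3. For $k<0$, we also use that $\mathcal D_{|k|,\chi}$ and $\mathcal D_{|k|,\chi^{-1}}$ are complex conjugate. The other odd primes contribute nothing, by Corollary 3.3. If $N$ is not a power of $2$, the prime $2$ contributes the second summand, by Lemma 3.2 and Proposition 3.4. ∎

Thus $(\star)$ holds for all $|k|\ge2$ if and only if $n$ is not a power of $2$ or $N$ is a power of $2$.

**Theorem 3.6.** *Let $k\ge1$ have the parity of $\chi$. The group ring $\mathbb Z[C]$ acts on $\pi_{\pm2k-1}J(\chi)$ through $\mathbb Z[\chi]$, and*
$$\pi_{2k-1}J(\chi)\cong\mathbb Z[\chi]/\mathcal D_{k,\chi^{-1}},\qquad\pi_{-2k-1}J(\chi)\cong\mathbb Z[\chi]/\mathcal D_{k,\chi},$$
*unless $k=1$ and $\chi$ is exceptional. In that case each right-hand side has the additional summand $\mathbb Z[\chi]/(1-\zeta_n)\cong\mathbb Z/2$.*

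*Proof.* By §2.3 and Proposition 3.1,
$$\pi_{\pm2k-1}J(\chi)\cong\prod_pR_p/\mathfrak a_p(\pm k,\chi^{-1}).$$
Now apply Proposition 1.3. ∎

**Remark 3.7.** Proposition 3.4 disagrees with the groups recorded in [Zh1, §§4.3–4.4] when $N$ is not a power of $p$. For example, when $N=3$ and $p=2$, the module $\pi_0W$ has rank one, while the wedge of two $K(1)$-local spheres given there would require rank two. The discrepancy arises where the cofiber of $BH\to BH'$ is identified with $(BC_p)_+$. We have not used those computations.

## 4. Comparisons of $J$-spectra and $L$-functions

In this section we extend Theorem 3.6 to Artin $L$-functions and show that its limits are unavoidable. We end by recording the duality for $J(\chi)$.

### 4.1. Artin $L$-functions

Fix a prime $p$ and an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$. Let $E/\mathbb Q_p$ be a sufficiently large finite extension, with ring of integers $\mathcal O$ and normalized valuation $\operatorname{val}$. We write $\operatorname{len}$ for length over $\mathcal O$, and $\kappa$ for the cyclotomic character.

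For a totally real field $F$, let $S$ be a finite set of places containing the infinite, $p$-adic and ramified ones. We write $H^i(-)$ for the cohomology of the Galois group $G_{F,S}$. We use three standard facts [NSW, Chapter VIII]: Poitou–Tate duality, Tate's Euler characteristic formula, and the isomorphism $H^3(-)\cong\bigoplus_{w\mid\infty}H^3(F_w,-)$.

The arithmetic input is the following theorem. At odd primes it is due to Johnston–Nickel and Gambheera–Popescu. At $2$, Chen deduces it from Kurihara's equivariant main conjecture, which rests on [DKSW]. See [Che, §1] for these references.

**Theorem 4.1** ([Che, Theorem 4.1]). *Let $K/F$ be abelian with group $G$, and let $k\ge2$. Let $s$ be the number of real places of $F$ that become complex in $K$. Then, in $\mathbb Q_p[G]$,*
$$\operatorname{Ann}_{\mathbb Z_p[G]}\big(H^0(K,\mathbb Q_p/\mathbb Z_p(k))\big)\cdot\Theta_S(1-k)=2^s\,e_k\operatorname{Fitt}_{\mathbb Z_p[G]}H^2_{\text{ét}}(\mathcal O_{K,S},\mathbb Z_p(k)).$$
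*Here $\Theta_S(1-k)$ takes the value $L_S(1-k,\varphi^{-1})$ at each character $\varphi$ of $G$. The idempotent is $e_k=\prod_{w\mid\infty}\frac12(1+(-1)^kc_w)$, where $c_w$ is complex conjugation at $w$.*

Let $k\ge2$, and let $\rho$ be an Artin representation of $F$ on which every complex conjugation acts by $(-1)^k$. Put $V=\rho(k)$, choose a stable lattice $T\subset V$, and set $A=V/T$.

Complex conjugations act trivially on $T$. Hence $H^3(T)=0$, and Tate's formula gives $\dim H^1(V)=\dim H^2(V)$. Also $H^0(V)=0$. So if $H^2(T)$ is finite, then
$$H^0(A)\cong H^1(T),\qquad H^1(A)\cong H^2(T),\qquad H^2(A)=0,\tag{4.1}$$
and all these groups are finite.

The next formula is proved in [dJN] for odd $p$, and conditionally for $p=2$.

**Proposition 4.2.** *Suppose that $\dim\rho=1$ or $F=\mathbb Q$. Then $H^2(T)$ is finite, and*
$$\operatorname{val}L_S(1-k,\rho)=\operatorname{len}H^1(A)-\operatorname{len}H^0(A).$$

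*Proof.* First let $\rho$ be a character, cutting out a cyclic extension $K/F$ with group $G=\langle g\rangle$. Let $\Pi$ be the $G_{F,S}$-module induced from $\mathcal O(k)$ over $K$. Then $H^2(\Pi)=H^2_{\text{ét}}(\mathcal O_{K,S},\mathcal O(k))$.

The endomorphism $f=g-\rho(g)^{-1}$ of $\Pi$ has kernel and cokernel both isomorphic to $T$. Since $H^3(T)=0$, the map $H^2(\Pi)\to H^2(f\Pi)$ is onto. The sequence $0\to f\Pi\to\Pi\to T\to0$ then gives
$$0\to H^2(\Pi)/f\to H^2(T)\to\ker\big(H^3(f\Pi)\to H^3(\Pi)\big)\to0.$$
As $H^3$ is computed at the real places, the last term is
$$\bigoplus_{w\mid\infty}\operatorname{coker}\big(H^2(F_w,\Pi)\to H^2(F_w,T)\big).$$
The summand at $w$ is $\mathcal O/2$ if $w$ becomes complex in $K$, and is zero otherwise. Thus
$$\operatorname{Fitt}_{\mathcal O}H^2(T)=2^s\operatorname{Fitt}_{\mathcal O}(H^2(\Pi)/f).$$

Now apply the character $\rho^{-1}$ to Theorem 4.1. Fitting ideals commute with base change, so the right side becomes $\operatorname{Fitt}_{\mathcal O}H^2(T)$. The annihilator on the left is generated by the elements $\sigma|_K-\kappa(\sigma)^k$ for $\sigma\in G_F$. Its image is generated by the elements $\rho(\sigma)\kappa(\sigma)^k-1$, so it has colength $\operatorname{len}H^0(A)$. Finally, $L_S(1-k,\rho)\neq0$ by the functional equation. So $H^2(T)$ is finite, and the formula follows from (4.1).

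Now let $F=\mathbb Q$. Complex conjugation $c$ is central in the image of $\rho$. By Artin's induction theorem, a positive multiple of $\rho$ is an integral combination of representations induced from characters of cyclic subgroups. Induce these first to the abelian subgroups obtained by adjoining $c$, and keep the part on which $c$ acts by $(-1)^k$. This expresses a multiple of $\rho$ through characters of totally real fields with the required parity. In particular $H^2(V)=0$, by Shapiro's lemma.

Both sides of the formula are additive and invariant under induction, provided that the right side does not depend on the lattice. To check this, let $T'\subseteq T$ have finite quotient $Z$. Since $H^3(T')=0$, the long exact sequence shows that the two values differ by
$$\operatorname{len}H^0(Z)-\operatorname{len}H^1(Z)+\operatorname{len}H^2(Z).$$
This vanishes by Tate's formula, because $c$ acts trivially on $Z$. ∎

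**Theorem 4.3.** *Let $k\ge2$, and let $\rho$ be an Artin representation of $\mathbb Q$ of dimension $d$ on which complex conjugation acts by $(-1)^k$. The denominator ideal of $2^{-d}L(1-k,\rho)$ divides*
$$\prod_\chi\mathcal D_{k,\chi}^{\,m_\chi}=\prod_\chi\operatorname{Ann}\big(\pi_{2k-1}J(\chi^{-1})\big)^{m_\chi},$$
*where $m_\chi$ is the multiplicity of $\chi$ in $\rho$. Equality holds if $\rho$ is irreducible.*

*Proof.* The two products agree by Theorem 3.6. For irreducible $\rho$, equality follows from divisibility: if $d>1$ the product is empty, and if $d=1$ equality is the definition of $\mathcal D_{k,\chi}$. So it suffices to bound the valuation of $2^{-d}L(1-k,\rho)$ for each $p$ and each isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$.

*Step 1: the map $H^1(A)\to\bigoplus_{w\in S\setminus\{p\}}H^1(\mathbb Q_w,A)$ is onto.* Let $T^*=\operatorname{Hom}(A,\mu_{p^\infty})$, a lattice in $V^*=\rho^\vee(1-k)$. By Poitou–Tate duality, it is enough to show that
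$$\operatorname{loc}_p\colon H^1(T^*)\to H^1(\mathbb Q_p,T^*)$$
is injective.

As $k\ge2$, neither $V$ nor $V^*$ has invariants under the decomposition group of any finite prime. So $H^1(\mathbb Q_w,T^*)$ is finite for $w\ne p$. The classes in $H^1(T^*)$ that vanish at all places of $S$ form a group dual to a subgroup of $H^2(A)=0$. Hence $\ker(\operatorname{loc}_p)$ is finite.

On torsion subgroups, $\operatorname{loc}_p$ is the inclusion $H^0(\mathbb Q,V^*/T^*)\subseteq H^0(\mathbb Q_p,V^*/T^*)$. So the kernel is zero.

*Step 2: local factors.* The group $H^1(\mathbb R,A)=A[2]$ has length $\operatorname{val}(2^d)$.

For a prime $\ell\ne p$ in $S$ with inertia group $I_\ell$, restriction maps $H^1(\mathbb Q_\ell,A)$ onto $H^1(I_\ell,A)^{\mathrm{Frob}_\ell}$. The group $H^1(I_\ell,A)\cong A_{I_\ell}(-1)$ is divisible, and its Frobenius invariants have length
$$\operatorname{val}\det\big(1-\ell^{k-1}\mathrm{Frob}_\ell\mid\rho^{I_\ell}\big).$$
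This determinant is the factor at $\ell$ of $L_S(1-k,\rho)/L(1-k,\rho)$. The corresponding factor at $p$ is a unit.

Let $\mathrm{Sel}\subseteq H^1(A)$ consist of the classes that are trivial at $\infty$ and unramified outside $p$. Step 1 and Proposition 4.2 give
$$\operatorname{val}\big(2^{-d}L(1-k,\rho)\big)=\operatorname{len}\mathrm{Sel}-\operatorname{len}H^0(A).\tag{4.2}$$

*Step 3: the cyclotomic tower.* Let $\mathbb Q_\infty$ be the cyclotomic $\mathbb Z_p$-extension, with Galois group $\Gamma=U/\Delta$. Let $A_\infty$ and $V_\infty$ be the invariants of $A$ and $V$ over $\mathbb Q_\infty$.

The field $\mathbb Q_\infty$ is real and unramified outside $p$. So inflation embeds $H^1(\Gamma,A_\infty)$ in $\mathrm{Sel}$. The image of $V_\infty$ has finite index in $A_\infty$, and therefore
$$\operatorname{len}H^0(\Gamma,A_\infty)-\operatorname{len}H^1(\Gamma,A_\infty)=\operatorname{val}\det(u-1\mid V_\infty).$$

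The space $V_\infty$ is the sum of those constituents $\chi(k)$ of $V$ for which $\chi\omega^k$ is a character of $U/\Delta$. On such a line, $u$ acts by $\chi(u)u^k$. By the proof of Proposition 1.3, the determinant has valuation $\sum_\chi m_\chi\operatorname{val}\mathcal D_{k,\chi}$.

Since $H^0(\Gamma,A_\infty)=H^0(A)$, equation (4.2) becomes
$$\operatorname{val}\big(2^{-d}L(1-k,\rho)\big)+\sum_\chi m_\chi\operatorname{val}\mathcal D_{k,\chi}=\operatorname{len}\big(\mathrm{Sel}/H^1(\Gamma,A_\infty)\big)\ge0.\qquad∎$$

### 4.2. Weight one and Dedekind $\zeta$-functions

**Lemma 4.4.** *Let $X$ be $KU$-local, with $\pi_iX$ finite for all $i\ge1$. Let $r_i$ be the $p$-rank of $\pi_iX$. Put $q=2p-2$ for $p$ odd and $q=8$ for $p=2$. Then $r_{i+q}=r_i$ for all $i\ge1$.*

*Proof.* The Adams map $\Sigma^qS^0/p\to S^0/p$ is a $KU$-equivalence [Ada], so $\pi_*(X/p)$ is $q$-periodic. For $i\ge2$, the group $\pi_i(X/p)$ has order $p^{r_i+r_{i-1}}$.

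Hence the $r_i$ are bounded, and $\delta_i=r_{i+q}-r_i$ satisfies $\delta_i=-\delta_{i-1}$. As $q$ is even, $r_{i+jq}=r_i+j\delta_i$ for all $j\geq 0$. Boundedness forces $\delta_i=0$. ∎

**Proposition 4.5.** *Let $X$ be as in Lemma 4.4.*

1. *If $\chi$ is exceptional, then $|\pi_{2k-1}X|=|\mathbb Z[\chi]/\mathcal D_{k,\chi}|$ fails for $k=1$ or for $k=5$.*
2. *Let $K=\mathbb Q(\zeta_{37})^+$. For some even $k\ge2$, the order of $\pi_{2k-1}X$ and the denominator of $\zeta_K(1-k)$ have different $37$-parts.*

*Proof.* (1) By Proposition 1.3, $|\mathbb Z[\chi]/\mathcal D_{k,\chi}|$ is even for $k=1$ and odd for $k=5$. By Lemma 4.4, $\pi_1X$ and $\pi_9X$ have the same $2$-rank.

(2) Let $p=37$. For even $k\ge2$, equation (1.1) shows that $\zeta_K(1-k)$ is a $p$-adic unit times $\prod_jL_p(1-k,\omega^j)$, where $j$ runs over the even residues modulo $36$. By Theorem 1.1, the factor $j=0$ has valuation $-1-v_p(k)$, and the other factors are integral.

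For $j\ne0$, the function $L_p(s,\omega^j)$ is continuous, constant modulo $p$, and nonzero at $s=1$ [Was, Chapter 5]. Since $37$ divides $B_{32}$, the factor $j=32$ is divisible by $p$. So $\zeta_K(-1)$ is $p$-integral.

Now take $k\equiv2\pmod{36}$ divisible by a high power of $p$. The factors with $j\ne0$ have bounded valuation, so $\zeta_K(1-k)$ is not $p$-integral. But $2k-1\equiv3\pmod{72}$, so $\pi_{2k-1}X$ and $\pi_3X$ have the same $p$-rank by Lemma 4.4. ∎

**Remark 4.6.** The group $\pi_3\big(J(37)^{h\{\pm1\}}[\frac12]\big)$ has order divisible by $37$, while $\zeta_K(-1)$ is $37$-integral. So the equality between such groups and denominators of Dedekind $\zeta$-values stated in [Zh1, §5.1] does not hold in general. The numerator of one Dirichlet factor can cancel the denominator of another.

### 4.3. Brown–Comenetz duality

Let $I$ denote Brown–Comenetz duality, and let $\mathcal E$ be the exotic invertible $K(1)$-local spectrum at $2$. Zhang's local duality theorem gives a statement for $J(\chi)$ that covers all conductors with no prime inverted.

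**Corollary 4.7.** *For every nontrivial $\chi$, we have $IJ(\chi)\simeq\Sigma^2J(\chi^{-1})$, unless $\chi$ is even and $N$ is a power of $2$. In that case $IJ(\chi)\simeq\Sigma^2J(\chi^{-1})\wedge\mathcal E$.*

*Proof.* If $N$ is not a prime power, both sides are contractible by Proposition 2.2.

If $N=p^v$, then $J(\chi)\simeq X_p(\chi)$ is a finite wedge of Zhang's Dirichlet $K(1)$-local spheres $S^0_{K(1)}(p^v)^{h\varphi}$, where $\varphi$ runs over the $p$-adic conjugacy classes of embeddings of $\chi$ [Zh1, §3.5]. Their homotopy groups are finite by Proposition 3.1, so $I$ agrees on them with $K(1)$-local Brown–Comenetz duality. By [Zh1, §5.2], the dual of such a summand is $\Sigma^2S^0_{K(1)}(p^v)^{h\varphi^{-1}}$, smashed with $\mathcal E$ when $p=2$ and $\varphi$ is even. ∎
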